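\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\KK{\mathbb{K}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
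\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Riemann-Roch and Completion Theorems]
{Riemann-Roch and Completion Theorems for Higher Equivariant $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exterior power operations endow higher equivariant $K$-groups with a Grothendieck filtration and a Chern character. We prove the Grothendieck-Riemann-Roch theorem for this Chern character, for every flat group scheme and without any regularity assumption. Since 1998, this theorem has been known in general only under a continuity hypothesis conjectured by K\"ock. We show that push-forward always respects the Grothendieck filtrations up to the expected shift, although it need not be continuous for the adic topologies. We also prove the Atiyah-Segal completion theorem for the algebraic $K$-theory of arbitrarily singular spaces with nice stabilisers over any base. The latter was known over fields of characteristic zero.
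\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}
Let $G$ be a flat group scheme over a Noetherian base and let $K(G,X)=\bigoplus_{q\ge0}K_q(G,X)$ be the higher $K$-theory of locally free $G$-modules on a $G$-scheme $X$. K\"ock and Zanchetta \cite{KZ} have completed the proof that Grayson's exterior power operations \cite{Gra} make $K(G,X)$ a $\lambda$-ring. The purpose of such a structure is Riemann-Roch theory. It produces the Grothendieck filtration $F^n$, the associated graded ring $\Gr$ and the Chern character, and one wants to know how these behave under push-forward.

In the non-equivariant theory of \cite{SGA6} and \cite{Sou}, the Grothendieck-Riemann-Roch theorem follows from the Adams-Riemann-Roch theorem because the filtration is locally nilpotent. Equivariantly it is not, as the representation ring of $\mathbb{G}_m$ already shows, and one is forced to complete. This leads to two problems. First, does push-forward pass to the completions? K\"ock \cite{GRR} proved the equivariant Adams-Riemann-Roch theorem, but he obtained the Grothendieck-Riemann-Roch theorem only under the hypothesis that push-forward is continuous, which he conjectured to hold always \cite[Conjecture~(5.6)]{GRR}. Second, what does the completion compute? In topology, the answer is the theorem of Atiyah and Segal \cite{AS}.

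\subsection*{Main results}
Our first theorem removes the continuity hypothesis. As in \cite{GRR}, push-forward is defined under the standing assumption that every coherent $G$-module on the target is a quotient of a locally free one.

\begin{thmA}
Let $f\colon X\to Y$ be a $G$-projective local complete intersection morphism of relative dimension $d$. Then
\[f_*\bigl(F^nK(G,X)_\QQ\bigr)\subseteq F^{n-d}K(G,Y)_\QQ\quad\text{for all }n,\]
and, for all $x\in K(G,X)$, we have
\[\ch(f_*x)=\Gr(f_*)\bigl(\ch(x)\Td(T_f)\bigr)\quad\text{in}\quad\prod_{n\ge0}\Gr^nK(G,Y)_\QQ.\]
\end{thmA}

The group scheme need not be affine or of finite type, and the schemes may be singular. In particular, $f_*$ is always continuous for the topologies defined by the Grothendieck filtrations. Continuity may also be understood with respect to the powers of the augmentation ideals. We show that the conjecture is false in that form, for an affine flat group scheme which is not of finite type. We do not decide the adic form for group schemes of finite type; Theorem~A makes it unnecessary for Riemann-Roch. We also show that ``$G$-projective'' cannot be weakened to ``proper''.

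Our second theorem identifies the completion. Let $\KK$ denote the non-connective $K$-theory of perfect complexes. A group scheme over a field is called \emph{nice} if, geometrically, it is an extension of a finite constant group of order prime to the characteristic by a diagonalisable group of finite type.

\begin{thmB}
Let $\GL_n$ act with nice stabilisers on a quasi-compact algebraic space $Y$ with affine diagonal, and let $I$ be the augmentation ideal of the representation ring of $\GL_n$. Then the derived $I$-adic completion of $\KK([Y/\GL_n])$ is given by
\[\KK([Y/\GL_n])^\wedge_I\;\simeq\;\Tot\KK(Y\times\GL_n^{\bullet})\;\simeq\lim_{\Spec A\to[Y/\GL_n]}\KK(A).\]
\end{thmB}

There is no base field here, and $Y$ may be singular, non-Noetherian or derived. By induction of groups, the theorem covers, for example, all actions of split tori on such spaces. As a consequence, completed equivariant $K$-theory carries a motivic filtration in positive and mixed characteristic, see Corollary~\ref{cor: motivic}.

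\subsection*{Related results}
Special cases of the continuity conjecture are verified in \cite{GRR}. Edidin and Graham \cite{EG} have proved it for $K_0$ of regular schemes with an action of a linear algebraic group over a field. Krishna \cite{KriRR} has proved Riemann-Roch theorems for such groups with values in equivariant higher Chow groups. These works use approximations of the classifying space and homotopy invariance, neither of which is available in Theorem~A. Exterior power operations on relative $K$-groups have recently been constructed by K\"ock and Turner \cite{KT}, also with a view towards Riemann-Roch.

The completion problem in algebraic $K$-theory goes back to Thomason \cite{Tho}. For regular schemes and for homotopy invariant theories, it has been treated by Krishna \cite{KriC}, by Tabuada and Van den Bergh \cite{TV} and by Carlsson and Joshua \cite{CJ}. The closest predecessor of Theorem~B is due to Elmanto, Kubrak and Sosnilo \cite{EKS}. Using trace methods, they prove it over a field of characteristic zero, and they show that the assumption on the stabilisers cannot simply be dropped. Our proof uses neither trace methods nor homotopy invariance.

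\subsection*{Overview}
In Section~\ref{sec: filtration}, we recall the results of \cite{GRR} that we use, and we treat Grassmann bundles.

The difficulty in Theorem~A is that compatibility with Adams operations does not force continuity. For instance, the linear form $t^a\mapsto|a|$ on $\QQ[t,t^{-1}]$ is a simultaneous eigenvector for all $\psi^k$, $k\ge1$, but it does not vanish on any power of the ideal $(t-1)$. We exclude such behaviour in two steps. In Section~\ref{sec: recursion}, we prove that the Adams operations of any element of any higher $K$-group satisfy a linear recursion whose coefficients are the exterior powers of a single vector bundle. For this we lift elements of $K_{q+1}(G,X)$ to $K_q(G,X\times C)$, where $C$ is a nodal curve. In Section~\ref{sec: RR}, we embed $X$ into a tower of Grassmann bundles, depending on the given element, to which all relevant vector bundles extend. The recursion then makes the push-forward of $\psi^kx$ polynomial in $k$, and Theorem~A follows. Section~\ref{sec: examples} contains the two counterexamples.

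Section~\ref{sec: completion} proves Theorem~B, together with a version for arbitrary stabilisers. It is independent of the preceding sections. Following Atiyah and Segal, we pass to the flag bundle. Their Thom isomorphism fails for singular spaces, and we replace it with a twisted form of the argument behind Bass's fundamental theorem \cite{Bass}.

\section{The Grothendieck Filtration}\label{sec: filtration}

This section fixes the setup for Theorem~A. Until the end of Section~\ref{sec: examples}, $S$ is a Noetherian scheme, $G$ is a flat group scheme over $S$, and all $G$-schemes are Noetherian. Let $\cP(G,X)$ be the exact category of locally free $G$-modules of finite rank on $X$; we call them \emph{bundles}. We put $K_q(G,X):=K_q(\cP(G,X))$. The product in $K(G,X)$ is induced by the tensor product if one factor has degree zero, and it is zero if both factors have positive degree. By \cite[Proposition~(2.5)]{GRR} and \cite[Theorem~5.1]{KZ}, $K(G,X)$ is a (special) $\lambda$-ring.

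Everything below is compatible with finite disjoint unions. We therefore assume that our $G$-schemes are not disjoint unions of two non-empty $G$-stable open subschemes. The rank then defines an augmentation $\varepsilon\colon K(G,X)\to\ZZ$ which vanishes in positive degrees. We put $\psi^0:=\varepsilon$.

For $n\ge1$, the ideal $F^n=F^nK(G,X)$ is additively generated by the products $\gamma^{j_1}(x_1)\cdots\gamma^{j_s}(x_s)$ with $\varepsilon(x_i)=0$ and $\sum j_i\ge n$. For $n\le0$, we put $F^n:=K(G,X)$. This filtration is multiplicative and respects the grading. For $q\ge1$, the group $F^nK_q(G,X)$ is generated by the elements
\begin{equation}\label{eq: generators}
a\,\gamma^j(x)\quad\text{with}\quad a\in F^{l}K_0(G,X),\ x\in K_q(G,X),\ j\ge1,\ l+j\ge n.
\end{equation}
As products of elements of positive degree vanish, Newton's formula gives, for $x\in K_q(G,X)$ and $q\ge1$,
\begin{equation}\label{eq: Newton}
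\psi^k(x)=(-1)^{k-1}k\lambda^k(x),\qquad
\gamma^j(x)=\sum_{k=1}^j(-1)^{k-1}\binom{j-1}{k-1}\frac{\psi^k(x)}{k},
\end{equation}
the second identity holding after tensoring with $\QQ$.

The operation $\psi^k$ acts on $\Gr^w:=F^w/F^{w+1}$ as multiplication by $k^w$, see \cite[Part~I, \S5]{AT}. Hence $K(G,X)_\QQ/F^m$ is the direct sum of its subspaces of \emph{weight} $w=0,\dots,m-1$, on which $\psi^k=k^w$ for all $k\ge1$. The image of $F^n$ is the sum of the subspaces of weight at least $n$. The Chern character $\ch$ sends an element to the classes in $\Gr^w_\QQ$ of its components of weight $w$, cf.\ \cite[Chapter~III]{FL}.

Let $N$ be a bundle of rank $c$, with formal splitting $N=L_1+\dots+L_c$. The symmetric expressions
\[\theta^k(N):=\prod_{a=1}^c(1+L_a+\dots+L_a^{k-1})\quad\text{and}\quad\tau(N):=\prod_{a=1}^c\frac{\log L_a}{L_a-1}\]
define an element of $K_0(G,X)$ and, for every $m$, a unit of $K_0(G,X)_\QQ/F^m$, respectively. Both depend only on the class of $N$. We have $\tau(N)\equiv1$ modulo $F^1$, and the case of a line bundle shows that
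\begin{equation}\label{eq: tau}
\psi^k(\tau(N))\,\theta^k(N)=k^c\,\tau(N)\quad\text{and}\quad\ch(\tau(N))=\Td(N^\vee).
\end{equation}

We say that $Y$ satisfies (R) if every coherent $G$-module on $Y$ is a quotient of a bundle. A $G$-morphism $f\colon X\to Y$ is a \emph{$G$-projective local complete intersection morphism} if it factors as a regular closed $G$-immersion $X\to\PP(V)$ followed by the projection, for some bundle $V$ on $Y$. Let $\cC$ be the conormal bundle and let $\Omega:=\Omega_{\PP(V)/Y}|_X$. Then $T_f:=[\Omega^\vee]-[\cC^\vee]$, and the relative dimension of $f$ is the rank of $T_f$. If $Y$ satisfies (R), so does $X$, because $f^*f_*\cF(l)\to\cF(l)$ is surjective for $\cF$ coherent and $l\gg0$. The following results are proved in Sections~2, 3 and~4 of \cite{GRR}, respectively.

\begin{thm}[K\"ock]\label{thm: Koeck}
$ $\newline
(a) If $V$ is a bundle of rank $r+1$ on $Y$, then $K(G,\PP(V))$ is a free $K(G,Y)$-module with basis $1,[\cO(1)],\dots,[\cO(r)]$.\\
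(b) Let $Y$ satisfy (R) and let $f\colon X\to Y$ be a $G$-projective local complete intersection morphism. Then the derived direct image defines a functorial push-forward $f_*\colon K(G,X)\to K(G,Y)$ satisfying the projection formula.\\
(c) In the situation of (b), let $I_Y:=F^1K_0(G,Y)_\QQ$ and $k,m\ge1$. Then $\theta^k(\Omega)$ is invertible modulo $I_Y^mK_0(G,X)_\QQ$. If $\vartheta\in K_0(G,X)_\QQ$ represents $\theta^k(\cC)\theta^k(\Omega)^{-1}$ modulo this ideal, then, for all $x\in K(G,X)$,
\[\psi^k(f_*x)\equiv f_*(\vartheta\,\psi^kx)\quad\text{modulo}\quad I_Y^mK(G,Y)_\QQ.\]
\end{thm}

The next lemma is the easy case of Theorem~A. For projective bundles, the argument is essentially that of \cite[Expos\'e~VI]{SGA6}.

\begin{lem}\label{lem: Grassmann}
Let $Y$ satisfy (R) and let $p\colon P\to Y$ be a composition of Grassmann bundles associated with bundles, of total relative dimension $e$. Then $p_*(F^nK(G,P))\subseteq F^{n-e}K(G,Y)$ for all $n$.
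\end{lem}

\begin{proof}
We first let $P=\PP(V)$, with $V$ of rank $e+1$. Put $L:=[\cO(1)]$, $u:=L-1$ and
\[\Phi^n:=\sum_{i\ge0}F^{n-i}K(G,Y)\,u^i.\]
This is a multiplicative filtration of $K(G,P)$. By Theorem~\ref{thm: Koeck}(a), the augmentation ideal is additively generated by the elements $M-1$ and $yM$, where $M=L^a$, $a\ge0$, and $y\in F^1K(G,Y)$. With $v:=M-1\in\Phi^1$, we have
\[\gamma_t(v)=1+vt\quad\text{and}\quad\gamma_t(yM)=\gamma_{Mt/(1+vt)}(y).\]
Both series belong to the multiplicative group $1+\prod_{j\ge1}\Phi^jt^j$. Hence $\gamma^j(z)\in\Phi^j$ whenever $\varepsilon(z)=0$, and so $F^nK(G,P)\subseteq\Phi^n$. As $[V]-L$ is the class of a bundle of rank $e$, we have $\gamma^{e+1}([V]-L-e)=0$, that is,
\[\sum_{j=0}^{e+1}(-1)^j\gamma^j([V]-e-1)\,u^{e+1-j}=0.\]
Therefore the terms with $i\le e$ suffice in the definition of $\Phi^n$, and the projection formula gives the claim.

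Now let $P$ be one Grassmann bundle of $V$ and let $g\colon P'\to P$ be the projection from the full flag bundle of $V$, of relative dimension $e'$. Both $g$ and $pg$ are compositions of projective bundles. The push-forward of $(1-[\cO(-1)])^r$ along a projective bundle of relative dimension $r$ is $1$. Hence there is an element $\omega\in F^{e'}K_0(G,P')$ with $g_*\omega=1$. For $z\in F^nK(G,P)$ we obtain
\[p_*z=(pg)_*(\omega\,g^*z)\in F^{n+e'-(e+e')}K(G,Y).\]
The general case follows by composition.
\end{proof}

\section{A Recursion for Adams Operations}\label{sec: recursion}

The Adams operations of a bundle are power sums of its formal roots, so they satisfy a linear recursion. Our aim in this section is to extend this fact to higher $K$-groups. The device for lowering the degree is the negative $K$-group of a node, which goes back to Bass \cite{Bass}.

Let $C\subset\PP^2_\ZZ$ be the cubic $y^2z+xyz=x^3$, with the trivial action. It is obtained from $\PP^1_\ZZ$ by identifying two disjoint sections, which we call $0$ and $\infty$. Let $\nu\colon\PP^1\to C$ be the normalisation and let $e\colon\Spec\ZZ\to C$ be the node. For a $G$-scheme $X$, we put
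\[\tilde K_q:=\ker\bigl(\nu^*\colon K_q(G,X\times C)\to K_q(G,X\times\PP^1)\bigr).\]
This is a $K_0(G,X\times C)$-submodule which is stable under all $\lambda^k$, $k\ge1$, and on which $e^*$ vanishes.

\begin{prop}\label{prop: node}
For every $q\ge0$, there is a surjective homomorphism $\partial\colon\tilde K_q\to K_{q+1}(G,X)$ such that
\[\partial(az)=e^*(a)\,\partial(z)\quad\text{and}\quad\partial(\psi^kz)=\psi^k\partial(z)\]
for all $a\in K_0(G,X\times C)$, $z\in\tilde K_q$ and $k\ge0$.
\end{prop}

\begin{proof}
Let $\KK(G,X)$ be the non-connective $K$-theory spectrum of the bounded derived $\infty$-category of $\cP(G,X)$. As $\cP(G,X)$ is idempotent complete, its underlying space is the usual $K$-theory space, see \cite{Sch}. Let $H$ be the homotopy equaliser of
\[0^*,\ \infty^*\colon\KK(G,X\times\PP^1)\rightrightarrows\KK(G,X).\]
The equality $\nu\circ0=e=\nu\circ\infty$ gives a map $\alpha\colon\KK(G,X\times C)\to H$. By Theorem~\ref{thm: Koeck}(a), the maps $0^*$ and $\infty^*$ agree on $K_{q+1}$. We thus have an exact sequence
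\[0\to K_{q+1}(G,X)\xrightarrow{\ \delta\ }\pi_q(H)\to K_q(G,X\times\PP^1),\]
and we define $\partial:=\delta^{-1}\circ\alpha$ on $\tilde K_q$.

Tensoring with a bundle $A$ on $X\times C$, with $\nu^*A$ and with $e^*A$ defines an endomorphism of the whole diagram. This proves the first formula.

Grayson's operation $\lambda^k$ is given by a zigzag of pointed maps of spaces, in which the backward arrow is a homotopy equivalence, and this zigzag is functorial in the scheme, see \cite[Sections~2 and~4]{KZ}. It therefore induces a map on the underlying space of $H$ which commutes with $\alpha$ and with the inclusion of the fibre $\Omega^{\infty+1}\KK(G,X)$. Hence $\partial\lambda^k=\lambda^k\partial$ for $k\ge1$. The difference $\psi^kz-(-1)^{k-1}k\lambda^kz$ is zero if $q\ge1$. If $q=0$, it is a sum of products of two elements of $\tilde K_0$, so $\partial$ kills it by the first formula. Together with \eqref{eq: Newton}, this proves the second formula for $k\ge1$. For $k=0$, both sides vanish.

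It remains to prove surjectivity. Consider first $X=\Spec\ZZ$ with the trivial group. The fibre of $\alpha$ is then the birelative $K$-theory of the conductor square of $C$. By Zariski descent \cite[Theorem~8.1]{TT}, it can be computed on the affine neighbourhood $z\ne0$ of the node. Its homotopy groups therefore vanish in degrees $\le0$, by the excision theorem of Bass \cite[Chapter~XII, \S8]{Bass}. So there is a class $\beta\in\KK_{-1}(C)$ with $\alpha(\beta)=\delta(1)$.

In general, the bi-exact functors
\[\cP(G,X)\times\cP(Z)\to\cP(G,X\times Z),\qquad Z=C,\ \PP^1,\ \Spec\ZZ,\]
induce compatible pairings of non-connective $K$-theory spectra \cite{BGT}. For $x\in K_{q+1}(G,X)$, the product $x\cdot\beta\in K_q(G,X\times C)$ satisfies $\alpha(x\cdot\beta)=x\cdot\delta(1)=\pm\delta(x)$. Hence it lies in $\tilde K_q$, and $\partial(x\cdot\beta)=\pm x$.
\end{proof}

\begin{thm}\label{thm: recursion}
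Let $X$ be a $G$-scheme, let $q\ge0$ and let $x\in K_q(G,X)$. Then there is a bundle $E$ on $X$, of rank $r$ say, such that
\[\sum_{j=0}^r(-1)^j[\textstyle\bigwedge^jE]\;\psi^{k+r-j}(x)=0\quad\text{for all }k\ge0.\]
\end{thm}

\begin{proof}
We use induction on $q$, for all $X$ at once. The assertion says that $\lambda_{-t}(E)\sum_{k\ge0}\psi^k(x)t^k$ is a polynomial in $t$ of degree less than $r$. For a bundle $A$ of rank $a$, Newton's formula gives
\[\lambda_{-t}(A)\sum_{k\ge0}\psi^k(A)t^k=a\lambda_{-t}(A)-t\frac{d}{dt}\lambda_{-t}(A),\]
and the right-hand side has degree less than $a$. So, for $q=0$ and $x=[A]-[B]$, we may take $E=A\oplus B$.

For $q\ge1$, we write $x=\partial(z)$ with $z\in\tilde K_{q-1}$. By induction, the recursion holds for $z$ and some bundle $E'$ on $X\times C$. All its terms belong to $\tilde K_{q-1}$. Applying $\partial$ yields the recursion for $x$ with $E=e^*E'$.
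\end{proof}

\section{The Equivariant Grothendieck-Riemann-Roch Theorem}\label{sec: RR}

We now prove Theorem~A. Throughout this section, $Y$ satisfies (R) and $f\colon X\to Y$ is a $G$-projective local complete intersection morphism of relative dimension $d$.

\begin{lem}\label{lem: extension}
Let $E_1,\dots,E_s$ be bundles on $X$. Then $f$ has a factorisation $X\xrightarrow{i}P\xrightarrow{p}Y$ with the following properties.\\
(a) The morphism $p$ is a composition of Grassmann bundles and $i$ is a regular closed $G$-immersion.\\
(b) Each $E_j$ is the restriction of a bundle on $P$.\\
(c) There is a bundle $N$ on $P$ such that $i^*N$ and the conormal bundle of $i$ have the same class in $K_0(G,X)$.
\end{lem}

\begin{proof}
Choose a regular closed $G$-immersion $i_0\colon X\to P_0=\PP(V)$ and let $E_0$ be its conormal bundle. As $P_0$ satisfies (R), each coherent module $i_{0*}E_j$, $0\le j\le s$, is a quotient of a bundle $W_j$ on $P_0$. Let $P$ be the fibre product over $P_0$ of the Grassmann bundles of quotients of $W_j$ of the same rank as $E_j$. The surjections $i_0^*W_j\to E_j$ define a lift $i\colon X\to P$ of $i_0$, along which the tautological quotients $\tilde E_j$ restrict to $E_j$. Since $P\to P_0$ is smooth and separated, $i$ is a regular closed immersion. Its conormal bundle is an extension of $i^*\Omega_{P/P_0}$ by $E_0$. We take $N:=\tilde E_0\oplus\Omega_{P/P_0}$.
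\end{proof}

\begin{prop}\label{prop: immersion}
Let $i\colon X\to P$ be as in Lemma~\ref{lem: extension}, of codimension $c$.\\
(a) We have $i_*(1)\in F^cK_0(G,P)_\QQ$.\\
(b) Let $q\ge1$ and $x\in K_q(G,X)$. Assume that a bundle $E$ as in Theorem~\ref{thm: recursion} is the restriction of a bundle $\tilde E$ on $P$. Then $i_*\gamma^j(x)\in F^{c+j}K_q(G,P)_\QQ$ for all $j\ge1$.
\end{prop}

\begin{proof}
Fix $m$ with $m>c$ in (a) and $m>c+j$ in (b), and consider
\[\phi\colon K(G,X)_\QQ\to M:=K(G,P)_\QQ/F^m,\qquad\phi(z):=\tau(N)\,i_*(z).\]
This map is $K_0(G,P)$-linear. As $\tau(N)$ is a unit, it suffices to prove the statements with $\phi$ in place of $i_*$. Theorem~\ref{thm: Koeck}(c), applied to $i$, and the projection formula give $\psi^ki_*z=\theta^k(N)\,i_*\psi^kz$ in $M$. By \eqref{eq: tau}, we therefore have
\begin{equation}\label{eq: phi}
\psi^k\phi(z)=k^c\phi(\psi^kz)\quad\text{for all }k\ge1.
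\end{equation}
For $z=1$, this says that $\phi(1)$ has weight $c$, which proves (a).

For (b), we consider the sequence $s_k:=\phi(\psi^kx)$, $k\ge0$, in $M$. Note that $s_0=0$. Let $T$ be the shift operator on sequences. By Theorem~\ref{thm: recursion} and the linearity of $\phi$, our sequence is killed by
\[\sum_{l=0}^r(-1)^l[\textstyle\bigwedge^l\tilde E]\,T^{r-l}=(T-1)^r+Q(T),\]
where $Q$ has coefficients in $F^1K_0(G,P)$. The $m$th power of $Q(T)$ acts as zero on sequences in $M$. Hence $(T-1)^{rm}$ kills $(s_k)$. In other words, $s_k$ is given, for all $k\ge0$, by a polynomial in $k$ with coefficients in $M$ and with constant term zero.

On the other hand, let $y_w$ be the component of $\phi(x)$ of weight $w$. By \eqref{eq: phi}, we have $s_k=\sum_wk^{w-c}y_w$ for all $k\ge1$. Comparing the two expressions shows that $y_w=0$ for $w\le c$. Now \eqref{eq: Newton} gives
\[\phi(\gamma^j(x))=\sum_{w>c}\Bigl(\sum_{k=1}^j(-1)^{k-1}\binom{j-1}{k-1}k^{w-c-1}\Bigr)y_w.\]
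Up to sign, the inner sum is a $(j-1)$st finite difference of a polynomial of degree $w-c-1$, so it vanishes for $w<c+j$. Thus $\phi(\gamma^j(x))$ has only components of weight at least $c+j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We begin with the statement about filtrations. It suffices to consider an element $z$ which either is of the form $z=a\in F^lK_0(G,X)$ with $l\ge n$, or is of the form $z=a\,\gamma^j(x)$ as in \eqref{eq: generators}. The class $a$ is an integral linear combination of products of classes $\gamma^h([A]-[B])$, of total weight at least $l$, where $A$ and $B$ are bundles of equal rank. We apply Lemma~\ref{lem: extension} to the finitely many bundles that occur here, together with, in the second case, the bundle $E$ attached to $x$ by Theorem~\ref{thm: recursion}. Then $a=i^*\tilde a$ for some $\tilde a\in F^lK_0(G,P)$. By the projection formula, $i_*z$ equals $\tilde a\,i_*(1)$ or $\tilde a\,i_*\gamma^j(x)$. Proposition~\ref{prop: immersion} shows that
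\[i_*z\in F^{n+c}K(G,P)_\QQ.\]
The relative dimension of $p$ is $c+d$, so Lemma~\ref{lem: Grassmann} gives $f_*z\in F^{n-d}K(G,Y)_\QQ$. The scheme $P$ and the integer $c$ depend on $z$, but this bound does not.

We now deduce the formula in the usual way. Let $m>|d|$. By what we have just proved, $f_*$ induces a map
\[f_*\colon K(G,X)_\QQ/F^{m+d}\to K(G,Y)_\QQ/F^m\]
and a map $\Gr(f_*)$ of degree $-d$ between the graded groups. In the source, we put $\vartheta:=\theta^2(\cC)\theta^2(\Omega)^{-1}$ and $\tau_f:=\tau(\cC)\tau(\Omega)^{-1}$. Theorem~\ref{thm: Koeck}(c), with exponent $m+|d|$, gives $\psi^2f_*z=f_*(\vartheta\,\psi^2z)$. By \eqref{eq: tau}, we have $\vartheta\,\psi^2(\tau_f)=2^{-d}\tau_f$. Hence
\[\psi^2f_*(\tau_fz)=2^{-d}f_*(\tau_f\,\psi^2z),\]
so the map $z\mapsto f_*(\tau_fz)$ sends weight $w$ to weight $w-d$. As $\tau_f\equiv1$ modulo $F^1$, it induces $\Gr(f_*)$ on the graded groups. This means that
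\[\ch f_*(\tau_fz)=\Gr(f_*)(\ch z)\]
in degrees less than $m$. We finally put $z=\tau_f^{-1}x$ and use $\ch(\tau_f)^{-1}=\Td(T_f)$, see \eqref{eq: tau}. As $m$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\section{Two Counterexamples}\label{sec: examples}

This section shows that two natural variants of Theorem~A are false. We write $I_X:=F^1K_0(G,X)_\QQ$.

\begin{prop}\label{prop: adic}
There are an affine flat group scheme $G$ over a discrete valuation ring and a regular closed $G$-immersion $i\colon X\to Y$, with $Y$ satisfying (R), such that $i_*(I_X^n)\not\subseteq I_Y^2$ for all $n\ge1$.
\end{prop}

\begin{proof}
Let $R:=\QQ[[t]]$, let $Y=S:=\Spec R$ and let $X$ be the closed point. Let
\[\cI:=\Spec R[a,b,c,d]/(ad-tbc-1)\]
be the Iwahori group scheme of matrices $\left(\begin{smallmatrix}a&b\\tc&d\end{smallmatrix}\right)$, and let $G$ be the product of countably many copies of $\cI$. Every coherent $G$-module comes from a finite product of copies. Condition (R) holds by \cite[\S2.2]{Ser}.

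The generic fibre of $\cI$ is $\SL_2$, and $\cI$ contains the diagonal torus. On the special fibre, the entry $a$ is a character. Let $\ell_j\in K_0(G,X)$ be this character on the $j$th factor. Restriction to the diagonal tori assigns to every $G$-module of finite length a character, counted with lengths, in
\[A:=\QQ[\ell_1^{\pm1},\ell_2^{\pm1},\dots].\]
Let $B\subset A$ be the subring generated by the $\ell_j+\ell_j^{-1}$, with augmentation ideal $B_+$. The character of the generic fibre defines a ring homomorphism $\chi\colon K_0(G,Y)_\QQ\to B$.

Let $\Lambda$ be a bundle on $Y$. We choose a representation $W$ over $\QQ$ of a product of copies of $\SL_2$ and an equivariant identification $\Lambda[1/t]=W\otimes R[1/t]$. Let $\delta(\Lambda)\in A$ be the relative index of the lattices $\Lambda$ and $W\otimes R$. That is, $\delta(\Lambda)$ is the character of $\Lambda/\Lambda'$ minus that of $(W\otimes R)/\Lambda'$, for any $G$-stable lattice $\Lambda'$ contained in both. By Schur's lemma, another identification changes $\delta(\Lambda)$ by an integral linear combination of the characters of the irreducible constituents of $W$, hence by an element of $B$. Short exact sequences split on the generic fibre, and the relative index is additive in them. We thus obtain a linear map $\delta\colon K_0(G,Y)_\QQ\to A/B$. From the definition we see that
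\[\delta(yy')=\chi(y)\delta(y')+\chi(y')\delta(y)\]
and that $\delta(i_*z)$ is the class of the character of $z$.

It follows that $\delta(I_Y^2)\subseteq(B+B_+A)/B$. Now let $z:=\prod_{j=1}^n(\ell_j-1)\in I_X^n$. Its image in
\[A/B_+A=\bigotimes_j\QQ[\ell_j]/(\ell_j-1)^2\]
is not a scalar, whereas $B$ maps to the scalars. Hence $i_*z\notin I_Y^2$.
\end{proof}

\begin{rem}\label{rem: proper}
Theorem~A fails for smooth proper $G$-morphisms that are not $G$-projective. Let $G=\ZZ$, let $Y=\Spec\CC$, and let $X$ be the square of an elliptic curve, on which the generator of $G$ acts by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. We have $K_0(G,Y)=\ZZ[\CC^\times]$ and $\Gr K_0(G,Y)_\QQ=\operatorname{Sym}(\CC^\times\otimes\QQ)$. The eigenvalues $\mu,\mu'$ on $H^1(X,\cO_X)$ are not roots of unity, so
\[f_*(1)=(1-[\mu])(1-[\mu'])\]
has non-zero Chern character. But $T_f$ is pulled back from $Y$. The formula in Theorem~A would therefore make $\ch(f_*1)$ a multiple of $\Gr(f_*)(1)\in\Gr^{-2}=0$.
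\end{rem}

\section{The Completion Theorem}\label{sec: completion}

In this section we prove Theorem~B. We change notation: $G$ now denotes $\GL_n$ over $\ZZ$, with Borel subgroup $B$ and unipotent radical $U\subset B$. Let $Y$ be a quasi-compact algebraic space with affine diagonal, classical or derived, on which $G$ acts. We put $\cX:=[Y/G]$ and let $E$ be the tautological vector bundle of rank $n$ on $\cX$. Every quotient $[X/H]$ of such a space $X$ by a flat, finitely presented closed subgroup scheme $H$ of $\GL_n$ over some base has this form, with $Y=(X\times\GL_n)/H$. We write $\KK(\cZ):=\KK(\Perf(\cZ))$.

A stack $\cZ$ with affine diagonal is called \emph{perfect} if its quasi-coherent derived category is compactly generated and its compact objects are the perfect complexes. We use the following facts.
\begin{itemize}
\item A quasi-compact stack with affine diagonal and nice stabilisers is perfect, see \cite{BKRS}.
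\item A stack which is quasi-projective over a perfect stack is perfect. For perfect stacks $\cZ$ and $\cA$ over a perfect stack $\cX$, we have $\Perf(\cZ)\otimes_{\Perf(\cX)}\Perf(\cA)\simeq\Perf(\cZ\times_\cX\cA)$. See \cite[Sections~3 and~4]{BFN}.
\item On quasi-compact and quasi-separated algebraic spaces, $\KK$ satisfies Nisnevich descent, see \cite{TT} and \cite[Appendix~A]{CMNN}.
\end{itemize}

Let $c_j:=\gamma^j([E]-n)$ and $I:=(c_1,\dots,c_n)\subset K_0(\cX)$. This is the ideal generated by the augmentation ideal of the representation ring of $G$. For a $\KK(\cX)$-module $M$, we write $M/(c_1,\dots,c_n)$ for the iterated cofibre and
\[M^\wedge_I:=\lim_m M/(c_1^m,\dots,c_n^m)\]
for the derived completion. Completion is an exact functor which depends only on the radical of $I$, and $M^\wedge_I=0$ if $M/(c_1,\dots,c_n)=0$. A module is complete if $I$ annihilates its homotopy groups, and limits of complete modules are complete. See \cite[Section~7.3]{SAG}.

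Let $\cZ$ be a perfect stack. By a \emph{localising invariant over $\cZ$} we mean a functor $F$ from small idempotent complete stable $\Perf(\cZ)$-linear $\infty$-categories to spectra which sends exact sequences to fibre sequences. No compatibility with filtered colimits is required. Such an $F$ is additive on cofibre sequences of linear functors, so $K_0(\cZ)$ acts on its homotopy groups. We write $F(\cZ')$ for $F(\Perf(\cZ'))$.

\begin{lem}\label{lem: Euler}
Let $L$ be a line bundle on a perfect stack $\cZ$, let $\cL:=\Spec\operatorname{Sym}(L)$ and let $\cL^\times$ be the complement of the zero section. Let $F$ be a localising invariant over $\cZ$ with $F(\cL^\times)=0$. Then $1-[L]$ acts bijectively on $\pi_*F(\cZ)$.
\end{lem}

\begin{proof}
Let $p\colon\cL\to\cZ$ be the projection and let $s$ be the zero section. Let $\iota\colon\cD\to\Perf(\cL)$ be the inclusion of the perfect complexes supported on the zero section. The quasi-coherent complexes with this support are generated by the compact objects $s_*N$, $N\in\Perf(\cZ)$. By the localisation theorem of Thomason and Neeman \cite{Nee}, these objects generate $\cD$ as a thick subcategory, and
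\[\cD\to\Perf(\cL)\to\Perf(\cL^\times)\]
is an exact sequence. In particular, $p_*$ maps $\cD$ to $\Perf(\cZ)$, and $\iota$ induces an equivalence $F(\cD)\to F(\cL)$.

The resolution $p^*L\to\cO_\cL$ of $s_*\cO_\cZ$ yields cofibre sequences of linear functors
\[p^*(L\otimes-)\to p^*\to\iota s_*\quad\text{and}\quad L\otimes p_*(-)\to p_*\to s^*\iota\]
on $\Perf(\cZ)$ and on $\cD$, respectively. On homotopy groups of $F$, we therefore have
\[\iota s_*=p^*(1-[L]),\quad s^*\iota=(1-[L])p_*,\quad p_*s_*=1,\quad s^*p^*=1.\]
Let $y\in\pi_*F(\cZ)$. Writing $p^*y=\iota z$, we get $y=s^*\iota z=(1-[L])p_*z$. If $(1-[L])y=0$, then $\iota s_*y=0$, hence $s_*y=0$, and so $y=p_*s_*y=0$.
\end{proof}

For a smooth quasi-projective morphism $\cA\to\cX$, let $\cA^{\bullet+1}$ denote its \v{C}ech nerve. We put $\cW:=[Y/U]$.

\begin{prop}\label{prop: completion}
Let $\cX$ be perfect and let $\cA\to\cX$ be smooth and quasi-projective. Assume that $c_1,\dots,c_n$ vanish in $K_0(\cA)$ and that
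\[\KK(\cW)\to\Tot\KK(\cW\times_\cX\cA^{\bullet+1})\]
is an equivalence. Then $\KK(\cX)^\wedge_I\simeq\Tot\KK(\cA^{\bullet+1})$.
\end{prop}

\begin{proof}
For a $\Perf(\cX)$-linear category $\cD$, we put
\[D(\cD):=\operatorname{fib}\Bigl(\KK(\cD)\to\Tot\KK\bigl(\cD\otimes_{\Perf(\cX)}\Perf(\cA^{\bullet+1})\bigr)\Bigr).\]
Since $\Perf(\cX)$ is rigid, the tensor product preserves exact sequences (see \cite{HSS}). Hence $D$ is a localising invariant over $\cX$, and $D(\cW)=0$ by assumption. The ideal $I$ annihilates the homotopy groups of every term of $\KK(\cA^{\bullet+1})$, so the totalisation is complete. It therefore suffices to show that $D(\cX)^\wedge_I=0$.

Let $\pi\colon\cF=[Y/B]\to\cX$ be the flag bundle of $E$, with tautological line bundles $L_1,\dots,L_n$, and let $x_a:=1-[L_a]$. On $\Perf(\cF)$-linear categories, $D$ takes values in $\KK(\cF)$-modules, and each $D_j:=D/(x_1,\dots,x_j)$ is a localising invariant over $\cF$. With the notation of Lemma~\ref{lem: Euler}, we put
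\[\cW_j:=\cL_{j+1}^\times\times_\cF\dots\times_\cF\cL_n^\times,\qquad0\le j\le n.\]
Then $\cW_0=\cW$ and $\cW_n=\cF$, and all these stacks are perfect.

We claim that $D_j(\cW_j)=0$ for all $j$. For $j=0$, this is our assumption. Suppose it holds for some $j<n$. The stack $\cW_j$ is the complement of the zero section in the pull-back of $\cL_{j+1}$ to $\cW_{j+1}$. By Lemma~\ref{lem: Euler}, $x_{j+1}$ acts bijectively on $\pi_*D_j(\cW_{j+1})$. This says that $D_{j+1}(\cW_{j+1})=0$, and the claim follows.

For $j=n$, we obtain $D(\cF)/(x_1,\dots,x_n)=0$. Up to sign, the pull-backs of the $c_j$ are the elementary symmetric polynomials in the $x_a$. So $IK_0(\cF)$ and $(x_1,\dots,x_n)$ have the same radical, and $D(\cF)^\wedge_I=0$. Finally, $\pi_*\pi^*$ is the identity on $\Perf(\cX)$. Hence $D(\cX)$ is a retract of $D(\cF)$ as a $\KK(\cX)$-module, and $D(\cX)^\wedge_I=0$.
\end{proof}

Our first application allows arbitrary stabilisers. It shows that completion always amounts to descent from the unipotent subgroup $U$.

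\begin{thm}\label{thm: unipotent}
If $[Y/G]$ is perfect, then
\[\KK([Y/G])^\wedge_I\simeq\Tot\KK\bigl([Y\times(G/U)^{\bullet+1}/G]\bigr).\]
\end{thm}

\begin{proof}
We take $\cA=\cW$ in Proposition~\ref{prop: completion}. On $\cW$, the bundle $E$ has a filtration with trivial quotients, so the $c_j$ vanish. The second assumption holds because $\cW\times_\cX\cW\to\cW$ has a section.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The stack $\cX$ has affine diagonal and nice stabilisers, so it is perfect. We take $\cA=Y$ in Proposition~\ref{prop: completion}. Then $\cA^{\bullet+1}=Y\times G^\bullet$, and the $c_j$ vanish on $\cA$ because $E$ is trivial there.

A nice group scheme has no non-trivial unipotent subgroup scheme. Hence the stabilisers of $\cW=[Y/U]$ are trivial, and $\cW$ is an algebraic space. It has a Nisnevich covering by an affine scheme \cite[Section~3.4]{SAG}, and $\GL_n$-torsors over schemes are locally trivial for the Zariski topology. So the torsor $\cW\times_\cX Y\to\cW$ has sections locally for the Nisnevich topology. The second assumption of Proposition~\ref{prop: completion} now follows from Nisnevich descent. This proves the first equivalence.

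For the second, we put $\KK'(\cZ):=\lim_{\Spec A\to\cZ}\KK(A)$. By Nisnevich descent, $\KK'$ agrees with $\KK$ on quasi-compact and quasi-separated algebraic spaces, and it satisfies descent along every morphism whose base change to any affine scheme has Zariski local sections. Applying this to $Y\to\cX$ gives $\KK'(\cX)\simeq\Tot\KK(Y\times G^\bullet)$.
\end{proof}

Elmanto and Morrow \cite{EM} in equal characteristic, and Bouis \cite{Bou} in general, have constructed a functorial decreasing filtration $\mathrm{Fil}^j_{\mathrm{mot}}\KK(Z)$, $j\ge0$, on the $K$-theory of any quasi-compact and quasi-separated scheme $Z$. Its graded pieces are the shifted motivic complexes $\ZZ(j)^{\mathrm{mot}}(Z)[2j]$, and it is complete if $Z$ is Noetherian of finite dimension. When $Y$ is a scheme, equivariant motivic cohomology is defined by
\[\ZZ(j)^{\mathrm{mot}}([Y/G]):=\Tot\ZZ(j)^{\mathrm{mot}}(Y\times G^\bullet).\]

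\begin{cor}\label{cor: motivic}
In Theorem~B, let $Y$ be a Noetherian scheme of finite dimension. Then $\KK([Y/G])^\wedge_I$ has a natural complete decreasing filtration, indexed by $j\ge0$, with graded pieces $\ZZ(j)^{\mathrm{mot}}([Y/G])[2j]$.
\end{cor}

\begin{proof}
We take $\Tot\mathrm{Fil}^j_{\mathrm{mot}}\KK(Y\times G^\bullet)$ and apply Theorem~B. Totalisation commutes with limits and with cofibres.
\end{proof}

\end{document}
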